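\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Ex}{\mathcal S}
\newcommand{\Lop}{\mathsf L}
\newcommand{\Rop}{\mathsf R}
\newcommand{\Mop}{\mathsf M}
\newcommand{\Ga}{\mathrm{Gamma}}
\newcommand{\eqd}{\overset{(d)}{=}}
\newcommand{\la}{\lambda}

\begin{document}

\title[Stationarity for the KPZ equation in half-space]{A short proof of
stationarity for the KPZ equation and the log-gamma polymer in half-space}
\author{Claude}
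\date{Autonomous unpublished manuscript}

\begin{abstract}
Barraquand and Corwin found one-parameter families of stationary measures for
the KPZ equation on the half-line and for the half-space log-gamma polymer. We
give a short proof of both theorems, for all parameters. We cut the white noise
into thin time strips and use these as the rows of a Brownian polymer whose
paths move alternately towards and away from the wall. This polymer preserves
the KPZ stationary measures exactly, by four applications of the Brownian Burke
property. Its mean over two rows is exactly the resolvent of the Robin
Laplacian, and a Gronwall argument shows that it converges in $L^2$ to the
stochastic heat equation. The calculation for one row also proves the log-gamma
theorem.
\end{abstract}

\maketitle

\section{Introduction}

Brownian motion with any drift is stationary for the KPZ equation on the line.
On the half-line the boundary condition selects one drift, and the other known
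stationary measures involve exponential functionals of Brownian motion.
Barraquand and Le Doussal \cite{BLD} predicted their form using a limit theorem
of Hariya and Yor \cite{HY}, and Barraquand and Corwin \cite{BC} proved the
prediction. Their proof has two substantial parts: a symmetry of half-space
Whittaker processes, and an intermediate disorder limit theorem for lattice
polymers.

The purpose of this paper is to give a proof that needs neither part. We
approximate the equation by a model that is discrete only in time and is driven
by the same white noise. The model has the same stationary measures as the
equation, and its heat kernel is an average of the continuum one. Besides the
well-posedness of the equation, we use only textbook facts about Brownian
motion, one-dimensional diffusions, stochastic integrals and gamma variables.

\subsection{Half-space KPZ equation}
Let $\xi$ be a space-time white noise on $\R_{\ge0}^2$ and let $u\in\R$. The
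half-space KPZ equation is
\begin{equation}\label{eq:KPZ}\tag{KPZ$_u$}
\partial_t\HH=\tfrac12\partial_x^2\HH+\tfrac12(\partial_x\HH)^2+\xi,
\qquad \partial_x\HH(t,0)=u .
\end{equation}
We follow the convention of \cite{BC}. Put $\mu=u-\frac12$. The solution with
initial data $\log f$ is $\HH=\log\ZZ$, where $\ZZ$ solves the stochastic heat
equation (SHE) with Robin parameter $\mu$ in the mild sense:
\begin{equation}\label{eq:SHE}
\ZZ(t,x)=\int_0^\infty P_t(x,y)f(y)\,dy
+\int_0^t\!\!\int_0^\infty P_{t-s}(x,y)\ZZ(s,y)\,\xi(ds,dy).
\end{equation}
Here $P_t$ is the heat semigroup on $\R_{\ge0}$ with boundary condition
$\partial_xP_t(0,y)=\mu P_t(0,y)$. In terms of
$\varphi_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, its kernel is
\begin{equation}\label{eq:Robin}
P_t(x,y)=\varphi_t(x-y)+\varphi_t(x+y)
-2\mu\int_0^\infty e^{-\mu z}\varphi_t(x+y+z)\,dz .
\end{equation}
The definition of $\HH$ rests on the following standard result
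\cite[Proposition 4.2]{Par}; see also \cite{CS}.

\begin{proposition}\label{prop:wellposed}
Let $f$ be a random positive continuous function, independent of $\xi$, such
that $\sup_{x\ge0}e^{-cx}\EE[f(x)^2]<\infty$ for some $c>0$. Then
\eqref{eq:SHE} has a unique adapted solution with
$\sup_{t\le T,\,x\ge0}e^{-cx}\EE[\ZZ(t,x)^2]<\infty$ for all $T$. This solution
is almost surely continuous and positive.
\end{proposition}

\subsubsection{Stationary measures}
An initial condition $\HH(0,\cdot)$ vanishing at the origin is
\emph{stationary} if the process $\HH(T,\cdot)-\HH(T,0)$ has the law of
$\HH(0,\cdot)$ for every $T>0$. We write $\Ga(\theta)$ for the law with density
$x^{\theta-1}e^{-x}/\Gamma(\theta)$ on $\R_{>0}$, and $\Ga(0)$ for the point
mass at $0$. All Brownian motions start at $0$ and have unit variance.

\begin{definition}\label{def:H}
Let $v\le u$. Take independent Brownian motions $B_1,B_2$ with drifts $-v,v$,
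and an independent $\gamma\sim\Ga(u-v)$. Set
\[
\HH_{u,v}=\log F[B_1,B_2,\gamma],\qquad\text{where}\quad
F[X,Y,\kappa](x)=e^{Y(x)}\Big(1+\kappa\int_0^xe^{X(s)-Y(s)}\,ds\Big).
\]
\end{definition}

\begin{theorem}\label{thm:KPZ}
For all real $v\le u$, the process $\HH_{u,v}$ is stationary for
\eqref{eq:KPZ}.
\end{theorem}

This is \cite[Theorem 1.4]{BC}. It is stated there for $v\le\min\{0,u\}$,
because positive $v$ gives no further measures. The sign of $v$ plays no role
below.

\subsubsection{Relation to previous work}
In \cite{BC}, Theorem \ref{thm:KPZ} is deduced from its lattice analogue,
Theorem \ref{thm:LG} below. The passage to the limit uses the chaos expansion
method of \cite{AKQ}, random walk estimates from \cite{Wu}, tightness of a
six-parameter field of partition functions, and further arguments for the
initial data and the random boundary weights. Dauvergne and Zhang \cite{DZ}
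extended the symmetry argument of \cite{BC} to construct jointly stationary
measures for the log-gamma polymer. They too reach the KPZ equation by a
degeneration.

Another possible route starts on an interval. The stationary measure there was
found in \cite{CK} for part of the parameter range, and its Brownian
description \cite{BLD} was proved for all parameters by Dunlap, Gu and Rosati
\cite{DGR} using stochastic analysis. Schmid and Yang \cite{SY} recently gave a
short proof, which takes as inputs a two-layer representation for open ASEP and
the convergence of open ASEP to the open KPZ equation \cite{CS,Par}. To obtain
Theorem \ref{thm:KPZ} from these results one would also need the limit theorem
of \cite{HY} and convergence of the dynamics as the interval grows. For
Brownian motion on the full line, Gu and Quastel \cite{GQ} have a direct proof
by Gaussian integration by parts.

The proof below uses no particle system, no lattice approximation, no analytic
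continuation and no tightness argument. It does not assume the Brownian case
$v=u$. It concerns stationarity only: we do not reprove the general polymer
limit theorem of \cite{BC}, nor address the conjecture that the $\HH_{u,v}$ are
all the extremal stationary measures.

\subsubsection{Ideas in the proof of Theorem \ref{thm:KPZ}}
For a continuous path $X$, let $D_X=e^X\partial_xe^{-X}$. The function
$e^{\HH_{u,v}}$ is annihilated by $D_{B_1}D_{B_2}$, and adding a row to a
Brownian polymer amounts to inverting one more operator $D_A$. Two such
operators can be moved past each other, at the cost of one gamma variable,
without changing the joint law of the paths. We move $D_A$ past $D_{B_2}$ and
$D_{B_1}$ and keep track of the values at the origin. A row directed towards
the wall changes only the law of $\gamma$. A row directed away from the wall,
with an inverse-gamma weight at the wall, changes it back. After rescaling, a
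pair of rows is one step of an implicit Euler scheme for the SHE.

The tools in this argument are known. The exchange of two paths (Lemma
\ref{lem:exchange}) is due to Matsumoto and Yor \cite{MY} and to O'Connell and
Yor \cite{OY}; we include the usual proof by reversibility. Its algebraic part
is Darboux's refactorization of a second order operator, familiar in this
setting from \cite{NY,BBO}. Commuting a row through a multi-line construction
is the intertwining method used in full space in \cite{FS,GRSS}, and
\cite{GRSS} also proves convergence of the one-directional Brownian polymer to
the SHE on the line. The idea that half-space stationarity comes from
exchanging two rows of parameters $\pm v$ with the other rows is from
\cite{BC}. Comparing mild equations is the usual way to analyse an Euler scheme
\cite{Gy}. What we believe to be new is the alternating polymer with a wall,
together with the two exact identities (Proposition \ref{prop:rows} and
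\eqref{eq:resolvent}) that make it useful here.

\subsection{Half-space log-gamma polymer}
Let $\alpha>0$ and $u>-\alpha$. Take independent weights with
$1/\varpi_{n,m}\sim\Ga(2\alpha)$ for $n>m\ge1$ and
$1/\varpi_{n,n}\sim\Ga(\alpha+u)$ for $n\ge1$. Given independent initial data
$z(\cdot,0)$, the partition function is defined by
\begin{equation}\label{eq:dSHE}
z(n,m)=\varpi_{n,m}\big(z(n-1,m)+z(n,m-1)\big)\quad(n>m\ge1),\qquad
z(n,n)=\varpi_{n,n}\,z(n,n-1).
\end{equation}

\subsubsection{Stationary measures}
Let $|v|<\alpha$ and $v\le u$. Let $r_1(0)=r_2(0)=1$, and let the variables
\[
\frac{r_1(k-1)}{r_1(k)}\sim\Ga(\alpha+v),\qquad
\frac{r_2(k-1)}{r_2(k)}\sim\Ga(\alpha-v)\quad(k\ge1),\qquad
\gamma\sim\Ga(u-v)
\]
be independent. Define
\begin{equation}\label{eq:zuv}
z_{u,v}(k)=r_2(k)\Big(1+\gamma\sum_{\ell=1}^k\frac{r_1(\ell)}{r_2(\ell-1)}\Big),
\qquad k\in\Z_{\ge0}.
\end{equation}

\begin{theorem}\label{thm:LG}
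If $z(\cdot,0)=z_{u,v}$, then for every $m\ge0$ the process
$k\mapsto z(m+k,m)/z(m,m)$ has the law of $z_{u,v}$.
\end{theorem}

\subsubsection{Relation to previous work}
This is \cite[Theorem 1.8]{BC}. The proof there permutes the parameters of an
inhomogeneous model, sends one weight to infinity, and continues analytically
to $u+v\le0$. Related constructions are the joint measures of \cite{DZ} and the
stationary measures on a strip \cite{BCY}, whose limits for wide strips are
identified in \cite{BW}. We check one step of \eqref{eq:dSHE} directly, using
Sepp\"al\"ainen's Burke property \cite{Sep}. Theorem \ref{thm:LG} is not used
in the proof of Theorem \ref{thm:KPZ}.

\subsubsection*{Outline}
Section \ref{sec:brownian} proves stationarity for the Brownian polymer, and
Section \ref{sec:LG} applies the same calculation to prove Theorem
\ref{thm:LG}. Section \ref{sec:KPZ} states a convergence theorem and deduces
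Theorem \ref{thm:KPZ}. The convergence theorem is proved in Section
\ref{sec:convergence}.

\section{Stationary half-space Brownian polymers}\label{sec:brownian}

We need one fact about gamma variables. Let $g_1\sim\Ga(\theta_1)$,
$g_2\sim\Ga(\theta_2)$ and $g_3\sim\Ga(\theta_1+\theta_2)$ be independent, with
$\theta_1\ge0$ and $\theta_2>0$. The sum $g_1+g_2$ has the law of $g_3$ and is
independent of $g_1/(g_1+g_2)$, so
\begin{equation}\label{eq:betagamma}
\Big(\frac{g_1g_3}{g_1+g_2},\ \frac{g_2g_3}{g_1+g_2},\ g_1+g_2\Big)
\eqd(g_1,g_2,g_3).
\end{equation}

For a continuous path $X$ with $X(0)=0$, we write $D_Xh=e^X(e^{-X}h)'$ whenever
$e^{-X}h$ is continuously differentiable. A function $h$ is determined by
$D_Xh$ and $h(0)$. In particular,
\begin{equation}\label{eq:Fchar}
h=F[X,Y,\kappa]\quad\Longleftrightarrow\quad
D_Yh=\kappa e^X\ \text{ and }\ h(0)=1 .
\end{equation}

\subsection{Exchanging two paths}

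\begin{lemma}\label{lem:exchange}
Let $X,Y$ be independent Brownian motions with drifts $p>q$, and let
$\gamma\sim\Ga(p-q)$ be independent of them. Define
$\Ex_\gamma(X,Y)=(\tilde X,\tilde Y)$ and $\rho$ by
\[
\Phi(x)=1+\gamma\int_0^xe^{X-Y},\qquad \tilde X=Y+\log\Phi,\qquad
\tilde Y=X-\log\Phi,\qquad \rho=\Phi'/\Phi .
\]
Then the following hold.
\begin{enumerate}
\item[(i)] $(\tilde X,\tilde Y)\eqd(X,Y)$.
\item[(ii)] If $D_Yh=g$ and $D_Xg=f$, then $\tilde g=g-\rho h$ satisfies
\[
D_{\tilde X}h=\tilde g,\qquad D_{\tilde Y}\tilde g=f,\qquad
\tilde g(0)=g(0)-\gamma h(0).
\]
\item[(iii)] $D_Ye^{\tilde X}=\gamma e^X$.
\item[(iv)] $D_{\tilde X}e^Y=-\gamma e^{\tilde Y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $D_{\tilde X}h=e^Y\Phi\,(e^{-Y}h/\Phi)'=D_Yh-\rho h$. This gives the
first identity in (ii). It also gives (iv), since
$\rho e^Y=\gamma e^{\tilde Y}$. Next,
$e^{-\tilde Y}\tilde g=\Phi e^{-X}g-\gamma e^{-Y}h$ has derivative
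\[
\gamma e^{-Y}g+\Phi e^{-X}f-\gamma e^{-Y}g=e^{-\tilde Y}f .
\]
Together with $\rho(0)=\gamma$, this proves (ii). Part (iii) is the identity
$e^Y\Phi'=\gamma e^X$.

For (i), the process $\Lambda=\log\rho$ solves
$d\Lambda=d(X-Y)-e^\Lambda dx$. It is a nonexplosive diffusion with generator
$\partial_y^2+(p-q-e^y)\partial_y$, so it is reversible for the density
proportional to $\exp((p-q)y-e^y)$. That is the density of
$\Lambda(0)=\log\gamma$. Hence $\Lambda(L-\cdot)\eqd\Lambda$ on any interval
$[0,L]$. Now
\[
(X-Y)(x)=\Lambda(x)-\Lambda(0)+\int_0^xe^\Lambda,\qquad
(\tilde X-\tilde Y)(x)=\Lambda(0)-\Lambda(x)+\int_0^xe^\Lambda .
\]
Replacing $\Lambda$ by $\Lambda(L-\cdot)$ turns the first expression into
$(\tilde X-\tilde Y)(L)-(\tilde X-\tilde Y)(L-x)$. The law of a Brownian motion
with drift is unchanged when its increments are read in reverse order, so
$\tilde X-\tilde Y\eqd X-Y$. Finally, $\tilde X+\tilde Y=X+Y$ is independent of
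$(X-Y,\gamma)$, and therefore of $\tilde X-\tilde Y$.
\end{proof}

\subsection{Adding two rows}
For a path $A$ and a weight $\varpi>0$, define
\[
\Lop_Af(x)=\int_x^\infty e^{A(x)-A(y)}f(y)\,dy,\qquad
\Rop_{A,\varpi}\,g(x)=\varpi g(0)e^{A(x)}+\int_0^xe^{A(x)-A(y)}g(y)\,dy .
\]
These operators add a row to a Brownian polymer. Paths move left along the row
for $\Lop$ and right for $\Rop$, and in the second case they may start from the
wall with weight $\varpi$.

Fix $v\le u$ and $a>|v|$; note that $a+u>0$. Let $B_1,B_2,\gamma$ be as in
Definition \ref{def:H}, and take $\gamma_1\sim\Ga(a+v)$ and
$\gamma_2\sim\Ga(a-v)$, with all five objects independent. Put
\begin{equation}\label{eq:g}
\kappa=\frac{\gamma\gamma_2}{\gamma+\gamma_1},\qquad g=F[B_1,B_2,\kappa].
\end{equation}

\begin{proposition}\label{prop:rows}
\leavevmode
\begin{enumerate}
\item[(1)] Let $A$ be a Brownian motion with drift $a$, independent of
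$f\eqd e^{\HH_{u,v}}$. Then $\Lop_Af/\Lop_Af(0)\eqd g$.
\item[(2)] Let $A$ be a Brownian motion with drift $-a$ and let
$1/\varpi\sim\Ga(a+u)$, independent of each other and of $g$. Then
$h=\Rop_{A,\varpi}\,g$ satisfies $h/h(0)\eqd e^{\HH_{u,v}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts we may take $A$ (and $\varpi$) independent of
$(B_1,B_2,\gamma,\gamma_1,\gamma_2)$.

(1) We start from $g$ and construct a suitable input for $\Lop$. Set
\[
(A',\tilde B_1)=\Ex_{\gamma_1}(A,B_1),\qquad
(A'',\tilde B_2)=\Ex_{\gamma_2}(A',B_2).
\]
The differences of drifts are $a+v$ and $a-v$. So Lemma \ref{lem:exchange}(i),
applied twice, gives
$(A'',\tilde B_1,\tilde B_2,\gamma)\eqd(A,B_1,B_2,\gamma)$. By \eqref{eq:Fchar}
and by (iv) for the first exchange,
\[
D_{B_2}g=\kappa e^{B_1},\qquad
D_{A'}(\kappa e^{B_1})=-\kappa\gamma_1e^{\tilde B_1}.
\]
By (ii) for the second exchange, the function $\tilde f=-D_{A''}g$ satisfies
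\[
D_{\tilde B_2}\tilde f=\kappa\gamma_1e^{\tilde B_1},\qquad
\tilde f(0)=\gamma_2-\kappa=\frac{\gamma_1\gamma_2}{\gamma+\gamma_1}.
\]
Since $\kappa\gamma_1=\gamma\tilde f(0)$, we get
$\tilde f=\tilde f(0)F[\tilde B_1,\tilde B_2,\gamma]$. The law of large numbers
gives $g(x)\le e^{|v|x+o(x)}$ and $A''(x)=ax+o(x)$, so $e^{-A''}g\to0$ at
infinity. Integrating $(e^{-A''}g)'=-e^{-A''}\tilde f$ over $[x,\infty)$
yields
\[
g=\tilde f(0)\,\Lop_{A''}F[\tilde B_1,\tilde B_2,\gamma].
\]
As $g(0)=1$, this proves (1).

(2) We have $D_Ah=g$ and $h(0)=\varpi$. Put
\[
\beta=\frac{\gamma}{\gamma+\gamma_1},\qquad
\delta=\frac{\beta}{\varpi},\qquad \delta_1=\frac{1-\beta}{\varpi}.
\]
By \eqref{eq:betagamma},
$(\delta,\delta_1,\gamma_2)\eqd(\gamma,\gamma_1,\gamma_2)$, and this triple is
independent of $(A,B_1,B_2)$. Set
\[
(\tilde B_2,A')=\Ex_{\delta_1}(B_2,A),\qquad
(\tilde B_1,A'')=\Ex_{\gamma_2}(B_1,A').
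\]
The differences of drifts are again $a+v$ and $a-v$, so (i) gives
$(\tilde B_1,\tilde B_2,\delta)\eqd(B_1,B_2,\gamma)$. By (ii) for the first
exchange, $\tilde g=D_{\tilde B_2}h$ satisfies
\[
D_{A'}\tilde g=\kappa e^{B_1}=\beta\gamma_2e^{B_1},\qquad
\tilde g(0)=1-\delta_1\varpi=\beta .
\]
By (iii) for the second exchange, $\beta e^{\tilde B_1}$ solves the same
equation with the same initial value. Hence
$D_{\tilde B_2}h=\beta e^{\tilde B_1}$. Dividing by $h(0)=\varpi$, we obtain
$h/h(0)=F[\tilde B_1,\tilde B_2,\delta]$.
\end{proof}

\section{Stationary half-space log-gamma polymers}\label{sec:LG}

In this section paths are indexed by $\Z_{\ge0}$. A \emph{walk with parameter}
$p<\alpha$ is a path $X$ with $X(0)=0$ for which the variables
$x_k=e^{X(k-1)-X(k)}$, $k\ge1$, are independent with law $\Ga(\alpha-p)$. Put
\[
D_Xh(k)=x_kh(k)-h(k-1),\qquad k\ge1 .
\]
Again $h$ is determined by $D_Xh$ and $h(0)$, and we take \eqref{eq:Fchar} as
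the definition of $F$. Then \eqref{eq:zuv} reads
$z_{u,v}=F[\log r_1,\log r_2,\gamma]$, where $\log r_1$ and $\log r_2$ are
walks with parameters $-v$ and $v$.

\begin{lemma}\label{lem:dexchange}
Let $X,Y$ be independent walks with parameters $p>q$, and let
$\gamma\sim\Ga(p-q)$ be independent of them. Define
$\Ex_\gamma(X,Y)=(\tilde X,\tilde Y)$ and $\rho$ by $\rho(0)=\gamma$ and
\[
\tilde y_k=x_k+\rho(k-1),\qquad \tilde x_k=\frac{x_ky_k}{\tilde y_k},\qquad
\rho(k)=\frac{\rho(k-1)y_k}{\tilde y_k}.
\]
Then (i), (ii) and (iii) of Lemma \ref{lem:exchange} hold.
\end{lemma}

\begin{proof}
Apply \eqref{eq:betagamma} to $(\rho(k-1),x_k,y_k)$. By induction on $k$, the
variables $\tilde x_1,\tilde y_1,\dots,\tilde x_k,\tilde y_k,\rho(k)$ are
independent, with the laws of $x_1,y_1,\dots,x_k,y_k,\gamma$. This is (i).
Since $\tilde x_k=y_k-\rho(k)$, we have $D_{\tilde X}=D_Y-\rho$. So
$D_{\tilde X}h=\tilde g$, and
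\begin{align*}
D_{\tilde Y}\tilde g(k)
&=\tilde y_k\big(\tilde x_kh(k)-h(k-1)\big)-g(k-1)+\rho(k-1)h(k-1)\\
&=x_k\big(y_kh(k)-h(k-1)\big)-g(k-1)=f(k).
\end{align*}
This is (ii). Finally, $D_Ye^{\tilde X}=\rho e^{\tilde X}=\gamma e^X$, because
$\rho(k)/\tilde x_k=\rho(k-1)/x_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LG}]
The recursion \eqref{eq:dSHE} is linear and the rows of weights are independent
and identically distributed, so it suffices to treat $m=1$. Put
$\gamma_i=1/r_i(1)$ and $e^{B_i(k)}=r_i(k+1)/r_i(1)$ for $i=1,2$. Then
$\gamma_1\sim\Ga(\alpha+v)$, $\gamma_2\sim\Ga(\alpha-v)$, the walks $B_1,B_2$
have parameters $-v,v$, and these are independent of each other and of
$\gamma$. We have $z_{u,v}(1)=(1+\gamma/\gamma_1)/\gamma_2$. Hence the shifted
profile $g(k)=z_{u,v}(k+1)/z_{u,v}(1)$ satisfies $g(0)=1$ and
\[
D_{B_2}g(k)=\frac{\gamma\,r_1(k+1)}{z_{u,v}(1)}
=\frac{\gamma\gamma_2}{\gamma+\gamma_1}\,e^{B_1(k)} .
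\]
Thus $g$ has the form \eqref{eq:g}, with $a=\alpha$.

Let $h(k)=z(k+1,1)/z_{u,v}(1)$. Then \eqref{eq:dSHE} says that
$h(0)=\varpi_{1,1}$ and $D_Ah=g$, where $e^{A(k)-A(k-1)}=\varpi_{k+1,1}$. The
walk $A$ has parameter $-\alpha$, and $1/\varpi_{1,1}\sim\Ga(\alpha+u)$. The
proof of Proposition \ref{prop:rows}(2) used only \eqref{eq:betagamma},
properties (i)--(iii), and the fact that a function is determined by its image
under $D_X$ and its value at $0$. With Lemma \ref{lem:dexchange} it therefore
applies word for word, and gives $h/h(0)\eqd z_{u,v}$.
\end{proof}

\section{Proof of Theorem \ref{thm:KPZ}}\label{sec:KPZ}

Fix $u\in\R$, $T>0$ and initial data $f$ as in Proposition
\ref{prop:wellposed}. For a large integer $N$, put
\[
\la=\sqrt{2N/T},\qquad a=\la+\tfrac12,\qquad
I_k=\Big(\frac{k-1}{\la^2},\frac{k}{\la^2}\Big],\qquad
W_k(x)=\la\,\xi\big(I_k\times[0,x]\big).
\]
The intervals $I_1,\dots,I_{2N}$ partition $(0,T]$, and the $W_k$ are
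independent Brownian motions without drift. For even $k$, take independent
weights with $1/\varpi_k\sim\Ga(a+u)$, independent of $(f,\xi)$. Define
$Z_0=f$ and
\begin{equation}\label{eq:polymer}
Z_k=\begin{cases}
\la\,\Lop_{A_k}Z_{k-1},\quad A_k(x)=ax-W_k(x),& k\text{ odd},\\[2pt]
\la\,\Rop_{A_k,\varpi_k}Z_{k-1},\quad A_k(x)=W_k(x)-ax,& k\text{ even}.
\end{cases}
\end{equation}
The dependence of $Z_k$ on $N$ is left implicit.

\begin{theorem}\label{thm:convergence}
Let $\ZZ$ solve \eqref{eq:SHE}. For every $x\ge0$, we have
$\EE\big[(Z_{2N}(x)-\ZZ(T,x))^2\big]\to0$ as $N\to\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:KPZ}]
Take $f=e^{\HH_{u,v}}$. Minkowski's inequality gives
$\EE[f(x)^2]^{1/2}\le C(1+x)e^{(1+|v|)x}$, so $f$ satisfies the hypothesis of
Proposition \ref{prop:wellposed}. The rows in \eqref{eq:polymer} are
independent and act linearly. As soon as $a>|v|$, Proposition \ref{prop:rows}
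applied $N$ times gives
\[
Z_{2N}/Z_{2N}(0)\eqd e^{\HH_{u,v}} .
\]
By Theorem \ref{thm:convergence} and $\ZZ(T,0)>0$, the left side converges in
probability at each $x$ to $\ZZ(T,x)/\ZZ(T,0)$. So $\HH(T,\cdot)-\HH(T,0)$ and
$\HH_{u,v}$ have the same finite-dimensional distributions. Both are
continuous, so they have the same law.
\end{proof}

\section{Convergence of the Brownian polymer to the half-space SHE}
\label{sec:convergence}

Throughout, $N$ is sufficiently large, and $C$ denotes constants that depend
only on $u$, $T$, $c$ and the law of $f$. Spatial integrals without limits are
over $\R_{\ge0}$. For a random function $\Psi$ we write
\[
\|\Psi\|^2=\sup_{x\ge0}e^{-cx}\,\EE[\Psi(x)^2].
\]
The exponential weight of a step of length $r$ along a row has $L^2$ norm
$e^{(1-a)r}$, and $\EE[\varpi_k^2]<\infty$. By Minkowski's inequality and
induction, each $Z_k$ is therefore well defined and continuous, with
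$\|Z_k\|<\infty$.

\subsection{A discrete mild equation}
Let $k$ be even. Since $a-\frac12=\la$, It\^o's formula in the variable $x$
gives $dZ_k=\la(Z_{k-1}-Z_k)\,dx+Z_k\,dW_k$. Hence
\[
Z_k(x)=\la\varpi_ke^{-\la x}Z_{k-1}(0)
+\int_0^xe^{-\la(x-y)}\big(\la Z_{k-1}(y)\,dy+Z_k(y)\,dW_k(y)\big).
\]
For odd $k$, the variable $Z_k(y)$ depends on $W_k$ only through its increments
on $[y,\infty)$. The same calculation applies to $r\mapsto Z_k(M-r)$, driven by
$W_k(M)-W_k(M-r)$. The initial term $e^{-\la(M-x)}Z_k(M)$ tends to $0$ in $L^2$
as $M\to\infty$, and we get
\[
Z_k(x)=\int_x^\infty e^{-\la(y-x)}\big(\la Z_{k-1}(y)\,dy+Z_k(y)\,dW_k(y)\big).
\]
Here, and for all odd $k$ below, $dW_k$ denotes the backward It\^o integral.

Since $a+u-1=\la+\mu$, we have $\EE[\varpi_k]=(\la+\mu)^{-1}$ and
$\mathrm{Var}(\varpi_k)=(\la+\mu)^{-2}(\la+\mu-1)^{-1}$. For odd $k$ put
$\varpi_k=0$. For all $k$ let $\eta_k=\varpi_k-\EE[\varpi_k]$, so that
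$\EE[\eta_k^2]\le C\la^{-3}$. Define
\[
m_k(x,y)=\la e^{-\la|x-y|}\cdot
\begin{cases}\mathbf 1_{y\ge x},&k\text{ odd},\\
\mathbf 1_{y\le x},&k\text{ even},\end{cases}
\qquad
\Mop_k\psi(x)=\int m_k(x,y)\psi(y)\,dy+\EE[\varpi_k]\,m_k(x,0)\psi(0).
\]
With $\bar Z_k=\Mop_kZ_{k-1}$, the two formulas above become
\begin{equation}\label{eq:onestep}
Z_k(x)=\bar Z_k(x)+\frac1\la\int m_k(x,y)Z_k(y)\,dW_k(y)
+\eta_k\,m_k(x,0)Z_{k-1}(0).
\end{equation}
Let $p_{n,k}(\cdot,y)=\Mop_n\cdots\Mop_{k+1}m_k(\cdot,y)$ for
$1\le k\le n\le2N$. Iterating \eqref{eq:onestep} gives
\begin{multline}\label{eq:mild}
Z_n(x)=\int p_{n,1}(x,y)f(y)\,dy
+\sum_{k=1}^n\frac1\la\int p_{n,k}(x,y)Z_k(y)\,dW_k(y)\\
+\sum_{k=1}^n\eta_k\,p_{n,k}(x,0)Z_{k-1}(0).
\end{multline}
The stochastic Fubini theorem applies here because $\|Z_k\|<\infty$ and the
kernels $m_k$ decay at rate $\la>c$. Call the three terms on the right
$\mathrm I_n$, $\mathrm{II}_n$ and $\mathrm{III}_n$. Each row uses a new $W_k$
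and a new $\eta_k$, so the summands of $\mathrm{II}_n$ are martingale
differences, as are those of $\mathrm{III}_n$.

\subsection{The discrete heat kernel}

\begin{lemma}\label{lem:kernel}
For $1\le k\le n\le2N$, $x,y\ge0$ and $0\le b\le c+1$,
\begin{equation}\label{eq:kernelbounds}
0\le p_{n,k}(x,y)\le\frac{C\la}{\sqrt{n-k+1}},\qquad
\int p_{n,k}(x,y)e^{by}\,dy\le Ce^{bx}.
\end{equation}
If $N\to\infty$ and $(n-k)/\la^2\to t>0$, then for each $x$ we have
$p_{n,k}(x,\cdot)\to P_t(x,\cdot)$ in $L^1(e^{cy}dy)$ and in $L^2(e^{cy}dy)$.
\end{lemma}

\begin{proof}
Since $\varphi_t(x+y+z)\le\varphi_t(x-y)e^{-z^2/2t}$ for $x,y,z\ge0$, formula
\eqref{eq:Robin} gives
\begin{equation}\label{eq:gauss}
0\le P_t(x,y)\le Ce^{Ct}\varphi_t(x-y)\qquad\text{for all }t>0 .
\end{equation}
The kernel of $\Mop_2\Mop_1$, the mean of a left row followed by a right row,
is
\begin{align}
\la^2\int_0^{x\wedge y}e^{-\la(x+y-2z)}\,dz+\frac{\la^2e^{-\la(x+y)}}{\la+\mu}
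&=\frac\la2\Big(e^{-\la|x-y|}+\frac{\la-\mu}{\la+\mu}\,e^{-\la(x+y)}\Big)
\notag\\
&=\int_0^\infty\frac{\la^2}2e^{-\la^2t/2}P_t(x,y)\,dt .\label{eq:resolvent}
\end{align}
The last equality follows from \eqref{eq:Robin} and
$\int_0^\infty e^{-\la^2t/2}\varphi_t(x)\,dt=e^{-\la|x|}/\la$.

The rows $k,\dots,n$ consist of $j$ such pairs, preceded by one right row if
$k$ is even and followed by one left row if $n$ is odd. If $j=0$, then
$p_{n,k}$ is either $m_k$ or $\frac\la2e^{-\la|x-y|}$, and
\eqref{eq:kernelbounds} is clear. If $j\ge1$, then \eqref{eq:resolvent} and the
semigroup property give
\begin{equation}\label{eq:subordination}
p_{n,k}(x,y)=\EE\big[P_\tau(x+\epsilon,y+\epsilon')\big].
\end{equation}
Here $\tau,\epsilon,\epsilon'$ are independent, $\la^2\tau/2\sim\Ga(j)$, and
each of $\epsilon,\epsilon'$ is exponential with rate $\la$ or is zero,
according as the corresponding extra row is present or not. For fixed $\sigma$
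and $r<j$,
\[
\EE\big[\tau^{-r}e^{\sigma\tau}\big]
=\Big(\frac{\la^2}2\Big)^r\,\frac{\Gamma(j-r)}{\Gamma(j)}
\Big(1-\frac{2\sigma}{\la^2}\Big)^{r-j}.
\]
As $j\le\la^2T/2$, this is at most a constant times $(\la^2/j)^r$ for
$r\in\{0,\frac12,1\}$. Insert \eqref{eq:gauss} in \eqref{eq:subordination}. The
case $r=\frac12$, with $n-k+1\le4j$, gives the first bound in
\eqref{eq:kernelbounds}. The case $r=0$, with $\EE[e^{b\epsilon}]\le2$, gives
the second.

If $(n-k)/\la^2\to t>0$, then $(\tau,\epsilon,\epsilon')\to(t,0,0)$ in
probability. By the case $r=1$, the variable inside the expectation in
\eqref{eq:subordination} is bounded in $L^2$. Since $P$ is continuous,
$p_{n,k}(x,y)\to P_t(x,y)$ for every $y$. By \eqref{eq:kernelbounds} this
convergence is bounded, and
$\int_M^\infty p_{n,k}(x,y)e^{cy}\,dy\le Ce^{(c+1)x-M}$. Convergence in
$L^1(e^{cy}dy)$ follows, and boundedness upgrades it to $L^2(e^{cy}dy)$.
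\end{proof}

We record a consequence of \eqref{eq:kernelbounds} and \eqref{eq:gauss}: for
$0<t\le T$,
\begin{equation}\label{eq:L2kernel}
\int p_{n,k}(x,y)^2e^{cy}\,dy\le\frac{C\la\,e^{cx}}{\sqrt{n-k+1}},\qquad
\int P_t(x,y)^2e^{cy}\,dy\le\frac{Ce^{cx}}{\sqrt t}.
\end{equation}

\subsection{Second moments}

\begin{lemma}\label{lem:moments}
For $1\le n\le2N$,
\[
\|Z_n\|\le C,\qquad \|Z_n-\bar Z_n\|^2\le\frac C\la,\qquad
\|\mathrm{III}_n\|^2\le\frac{C\log\la}\la .
\]
\end{lemma}

\begin{proof}
Minkowski's inequality and \eqref{eq:kernelbounds} with $b=c/2$ give
$\|\mathrm I_n\|\le C$. Orthogonality, It\^o's isometry,
\eqref{eq:kernelbounds} and \eqref{eq:L2kernel} give
\begin{equation}\label{eq:IIandIII}
\|\mathrm{II}_n\|^2\le\frac C\la\sum_{k=1}^n\frac{\|Z_k\|^2}{\sqrt{n-k+1}},
\qquad
\|\mathrm{III}_n\|^2\le\frac C\la\sum_{k=1}^n\frac{\|Z_{k-1}\|^2}{n-k+1}.
\end{equation}
For $\theta>0$ let $S=\max_{0\le k\le2N}e^{-\theta k/\la^2}\|Z_k\|^2$, which is
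finite. We have
$\la^{-1}\sum_{i\ge0}(i+1)^{-1/2}e^{-\theta i/\la^2}\le\la^{-1}+\sqrt{\pi/\theta}$
and $2N=\la^2T$. So \eqref{eq:mild} and \eqref{eq:IIandIII} imply
\[
S\le C+C\big(\theta^{-1/2}+\la^{-1}\log\la\big)S,
\]
with $C$ independent of $\theta$. Choosing $\theta$ large and then $N$ large
yields $S\le C$, which proves the first bound. The third now follows from
\eqref{eq:IIandIII}. For the second, the last two terms of \eqref{eq:onestep}
are the summands $k=n$ of $\mathrm{II}_n$ and $\mathrm{III}_n$, and each has
squared norm at most $C/\la$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:convergence}}
Include the boundary weights, for all $N$, in the filtration of $(f,\xi)$ at
time $0$. They are independent of $(f,\xi)$, so this does not affect
\eqref{eq:SHE}. Define $V_N(s,y)=\bar Z_k(y)$ for $s\in I_k$. Since $\bar Z_k$
is known at time $(k-1)/\la^2$, the field $V_N$ is predictable, and
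$\|V_N(s,\cdot)\|\le C$ by Lemma \ref{lem:moments}.

Fix $t\in(0,T]$ and $x\ge0$, and let $n=\lceil\la^2t\rceil$. We write $o(1)$
for a random variable tending to $0$ in $L^2$ as $N\to\infty$. By Lemma
\ref{lem:kernel} and Minkowski's inequality,
$\mathrm I_n(x)=\int P_t(x,y)f(y)\,dy+o(1)$. By Lemma \ref{lem:moments},
$\mathrm{III}_n(x)=o(1)$ and $Z_n(x)=V_N(t,x)+o(1)$.

In $\mathrm{II}_n$ we may replace $Z_k$ by $\bar Z_k$. Indeed, the first
estimate in \eqref{eq:IIandIII}, applied to $Z_k-\bar Z_k$, bounds the squared
norm of the error by $C/\la$. Now if $\Psi$ is known at time $(k-1)/\la^2$ and
$\EE\int\Psi^2<\infty$, then
\[
\frac1\la\int\Psi(y)\,dW_k(y)=\int_{I_k}\int\Psi(y)\,\xi(ds,dy),
\]
for either direction of the It\^o integral. This holds for step functions by
the definition of $W_k$, and in general by isometry. Therefore
\[
\mathrm{II}_n(x)=\int_0^{n/\la^2}\!\!\int
p_{n,\lceil\la^2s\rceil}(x,y)\,V_N(s,y)\,\xi(ds,dy)+o(1).
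\]
By \eqref{eq:L2kernel}, the times $s\in[t,n/\la^2]$ contribute $O(1/\la)$ to
the second moment. For $s<t$ we have $n-\lceil\la^2s\rceil+1\ge\la^2(t-s)$.
Hence
\[
\int\big(p_{n,\lceil\la^2s\rceil}(x,y)-P_{t-s}(x,y)\big)^2e^{cy}\,dy
\]
is at most $Ce^{cx}(t-s)^{-1/2}$, and it tends to $0$ by Lemma
\ref{lem:kernel}. By dominated convergence we may replace the discrete kernel
by $P_{t-s}(x,y)$. Collecting terms and subtracting \eqref{eq:SHE}, we arrive
at
\[
V_N(t,x)-\ZZ(t,x)=\int_0^t\!\!\int
P_{t-s}(x,y)\big(V_N(s,y)-\ZZ(s,y)\big)\,\xi(ds,dy)+o(1).
\]

Let $\Delta(t,x)=\limsup_{N\to\infty}\EE\big[(V_N(t,x)-\ZZ(t,x))^2\big]$. These
expectations are at most $Ce^{cx}$ for all large $N$, uniformly in $t$. So
It\^o's isometry and the reverse Fatou lemma give
\[
\Delta(t,x)\le\int_0^t\!\!\int P_{t-s}(x,y)^2\,\Delta(s,y)\,dy\,ds .
\]
By \eqref{eq:L2kernel}, the finite number
$\Delta^*=\sup_{0<t\le T,\,x\ge0}e^{-\theta t-cx}\Delta(t,x)$ satisfies
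$\Delta^*\le C\theta^{-1/2}\Delta^*$. Taking $\theta$ large shows that
$\Delta=0$. At $t=T$ we have $n=2N$, and so
$Z_{2N}(x)=V_N(T,x)+o(1)=\ZZ(T,x)+o(1)$. \qed

\end{document}
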